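\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{claim}{Claim}

\begin{document}

\title{Balanced vertex colouring $4$-edge weightings of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An edge weighting of a graph is proper if adjacent vertices have different sums of incident weights, and it is $t$-relaxed if no weight occurs more than $t$ times at a vertex. Dailly, Duch\^ene, Parreau and Sidorowicz conjectured that every connected graph of maximum degree $\Delta$, other than $K_2$ and $C_5$, has a proper $t$-relaxed weighting with weights $1,\ldots,\lceil \Delta/t\rceil+2$. For $\Delta/2\le t<\Delta$ this asks for four weights. We prove that every graph with no isolated edge has a proper weighting with weights $1,2,3,4$ in which each weight occurs at most $\lceil d(v)/2\rceil+1$ times at each vertex $v$. This proves the conjecture for $\lceil\Delta/2\rceil<t<\Delta$ and settles the case $t=\Delta-1$ studied by Dailly and Sidorowicz. Kalinowski, Pil\'sniak, Sidorowicz and Turowska conjectured that the term $+1$ is needed only for $C_5$. We confirm this for Eulerian graphs of minimum degree at least $10$. The proofs separate the ends of the edges of a large cut by parity, and treat the other edges by means of permanents.
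\end{abstract}

{\small\noindent{\bf Key words:} Edge weighting, permanent, maximum cut, relaxed edge colouring}

\section{Introduction}

An {\em edge weighting} of a graph $G$ is a function $w$ from $E(G)$ to the reals, and it is a {\em $k$-weighting} if its values lie in $\{1,\ldots,k\}$. Let $\sigma_w(v)$ be the sum of the weights of the edges at $v$, and let $\mu_w(v)$ be the largest number of edges at $v$ that have a common weight. We call $w$ {\em proper} if $\sigma_w(u)\ne\sigma_w(v)$ for all $uv\in E(G)$. Graphs are finite and simple unless they are called multigraphs. A graph is {\em nice} if none of its components is $K_2$.

The 1-2-3 conjecture of Karo\'nski, {\L}uczak and Thomason \cite{KLT}, proved by Keusch \cite{K3}, states that every nice graph has a proper $3$-weighting. Flandrin, Marczyk, Przyby{\l}o, Sacl\'e and Wo\'zniak \cite{FMPSW} asked in addition that $\mu_w(v)\le 1$ for all $v$. They conjectured that $\Delta+2$ weights then suffice for connected graphs other than $K_2$ and $C_5$. Dailly, Duch\^ene, Parreau and Sidorowicz \cite{DDPS} joined these two problems. Let $\chi^t_\Sigma(G)$ be the least $k$ such that $G$ has a proper $k$-weighting $w$ with $\mu_w(v)\le t$ for all $v$.

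\begin{conjecture}[\cite{DDPS}]\label{c1}
If $G$ is a connected graph of maximum degree $\Delta$ other than $K_2$ and $C_5$, and $1\le t\le\Delta$, then $\chi^t_\Sigma(G)\le\lceil\Delta/t\rceil+2$.
\end{conjecture}

The case $t=\Delta$ is Keusch's theorem, and for $\Delta/2\le t<\Delta$ the conjectured bound is $4$. It was shown in \cite{DDPS} that the bound $4$ holds for complete graphs in this range, and that $\chi^2_\Sigma(G)\le4$ for every nice subcubic graph. Dailly and Sidorowicz \cite{DS} studied the first case beyond the 1-2-3 conjecture, and proved it with $7$ in place of $4$.

\begin{conjecture}[\cite{DDPS,DS}]\label{c2}
If $G$ is a nice graph of maximum degree $\Delta\ge3$, then $\chi^{\Delta-1}_\Sigma(G)\le4$.
\end{conjecture}

Kalinowski, Pil\'sniak, Sidorowicz and Turowska \cite{KPST} considered a local form of the four-weight range. A weighting $w$ is {\em quasi-majority} if $\mu_w(v)\le\lceil d(v)/2\rceil$ for all $v$, and {\em majority} if $\mu_w(v)\le d(v)/2$ for all $v$. They proved that every nice graph has a proper quasi-majority $12$-weighting, and they made two conjectures.

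\begin{conjecture}[\cite{KPST}]\label{c3}
Every connected nice graph other than $C_5$ has a proper quasi-majority $4$-weighting.
\end{conjecture}

\begin{conjecture}[\cite{KPST}]\label{c4}
Every graph of minimum degree at least $2$ has a proper majority $5$-weighting.
\end{conjecture}

Permanents were brought into this subject by Bartnicki, Grytczuk and Niwczyk \cite{BGN}; see also Wong and Zhu \cite{WZ}. The differences $\sigma_w(u)-\sigma_w(v)$ are linear forms in the edge weights, and the multilinear coefficients of their product are permanents of submatrices of their coefficient matrix. A nonzero permanent gives a proper weighting by Combinatorial Nullstellensatz \cite{Alon}. We shall use the following theorem of Wu and Yang, which was conjectured by Saxton \cite{Sax}.

\begin{theorem}[{\cite[Theorem 1.3]{WY}}]\label{wy}
Let $A$ be a real matrix with $r$ rows. Suppose that for $1\le k\le r$, any $k$ rows of $A$ together have nonzero entries in at least $2k-1$ columns. Then some $r\times r$ submatrix of $A$ has nonzero permanent.
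\end{theorem}

One may apply Theorem \ref{wy} with all four weights available on each edge, adding conditions $w(e)\ne w(e')$ to keep $\mu_w$ small. The count then leaves room for about $d(v)/4$ such conditions at $v$, so it only lowers $\mu_w(v)$ to about $3d(v)/4$. To reach $d(v)/2$, we first decide which edges receive odd weights. We do this so that about half of the edges at each vertex are odd, and so that the parities of the vertex sums follow a large cut. Separating the sides of a maximum cut by parity is an idea of Keusch \cite{K4}. Every edge still has two possible weights, and Theorem \ref{wy} shows that these suffice for the edges outside the cut.

In this way we prove that every nice graph has a proper $4$-weighting $w$ with
\[
\mu_w(v)\le\lceil d(v)/2\rceil+1\quad\text{for every vertex } v .
\]
This settles Conjecture \ref{c2}, and it proves Conjecture \ref{c1} for $\lceil\Delta/2\rceil<t<\Delta$. Thus $t=\lceil\Delta/2\rceil$ is the only value of the four-weight range that we leave open. The term $+1$ cannot be dropped for all nice graphs, because of $C_5$. We do not settle Conjectures \ref{c3} and \ref{c4} in general, but we prove both of them for Eulerian graphs of minimum degree at least $10$.

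\section{Reduction to the edges outside a cut}

Let $\ell_1,\ldots,\ell_r$ be real polynomials of degree at most $1$, and suppose that each variable has a list of two real values. For $I\subseteq\{1,\ldots,r\}$, let $N(I)$ be the set of variables that occur, with nonzero coefficient, in some $\ell_i$ with $i\in I$. We say $I$ is {\em solvable} if the variables can be given values from their lists so that $\ell_i\ne0$ for all $i\in I$. The next lemma is a special case of Lemmas 2.1 and 3.1 of Koutsoutis and Koutsoutis \cite{KK}. We include its short proof.

\begin{lemma}\label{crit}
\begin{enumerate}
\item[(a)] If $|N(J)|\ge2|J|-1$ for every nonempty $J\subseteq I$, then $I$ is solvable.
\item[(b)] If $I$ is a minimal unsolvable set, then $|N(I)|\le2|I|-2$, and each variable of $N(I)$ occurs in $\ell_i$ for at least two indices $i\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Theorem \ref{wy}, the coefficient matrix of the linear parts of the $\ell_i$, $i\in I$, has an $|I|\times|I|$ submatrix with nonzero permanent. This permanent is the coefficient of a multilinear monomial of degree $|I|$ in $\prod_{i\in I}\ell_i$. The product has degree $|I|$, so by Combinatorial Nullstellensatz it is nonzero for some choice from the lists.

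(b) Choose $J\subseteq I$ maximizing $D(J)=2|J|-|N(J)|$. By (a), $D(J)\ge2$. Suppose $J\ne I$. Then $J$ is solvable, and we fix the variables of $N(J)$ according to a solution. For every nonempty $J'\subseteq I\setminus J$,
\[
|N(J')\setminus N(J)|=2|J'|+D(J)-D(J\cup J')\ge2|J'|.
\]
By (a), the solution extends to $I$, a contradiction. So $J=I$.

If a variable occurs in just one $\ell_i$, take a solution of $I\setminus\{i\}$. One of the two values of that variable makes $\ell_i$ nonzero, again a contradiction.
\end{proof}

Let $H$ be a graph and $T\subseteq V(H)$. An edge is {\em inner} if both or neither of its ends lie in $T$, and it is {\em crossing} otherwise. Let $F(T)$ be the set of inner edges. To {\em flip} a vertex is to move it into or out of $T$.

We say $T$ is {\em resolvable} if, for any lists of two reals on the edges and any function $a:V(H)\to\mathbb R$, there is a weighting $w$ from the lists such that
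\[
a(u)+\sigma_w(u)\ne a(v)+\sigma_w(v)\quad\text{for all } uv\in F(T).
\]
If $T$ is resolvable, then so is its complement. Since $\sum_v\sigma_w(v)$ is even for integer weights, we shall need resolvable sets whose size has a prescribed parity.

\begin{theorem}\label{cut}
Let $H$ be a connected graph with at least three vertices. Let $X\subseteq V(H)$ be a set of even size that omits at most one vertex, and let $\varepsilon\in\{0,1\}$. If $T$ minimizes $|F(T)|$ subject to
\[
|T\cap X|\equiv\varepsilon\pmod 2, \eqno(1)
\]
then $T$ is resolvable.
\end{theorem}

\begin{proof}
Regard the edge weights as variables. To each inner edge $uv$ associate the polynomial $a(u)+\sigma_w(u)-a(v)-\sigma_w(v)$. Its variables are exactly the edges adjacent to $uv$. Assume the theorem fails, and let $I\subseteq F(T)$ be a minimal unsolvable set.

Let $U$ be the set of ends of the edges of $I$. Let $M$ be the set of edges of $I$ that are adjacent to no other edge of $I$. Then $N(I)$ consists of all edges with an end in $U$, except those of $M$. By Lemma \ref{crit}, $|N(I)|\le2|I|-2$. We shall find a set that satisfies (1) and has fewer inner edges than $T$.

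\medskip
\noindent{\bf Case 1.} $I\ne M$.

Let $U_0$ be the set of ends of the edges of $I\setminus M$. Then $|U_0|\ge3$, and hence $|U_0\cap X|\ge2$. Choose $T'$ uniformly at random among the sets that agree with $T$ outside $U$, make every edge of $M$ crossing, and satisfy (1). Such sets exist, as $U_0\cap X\ne\emptyset$.

\begin{claim}
With at most one exception, each edge of $N(I)$ is inner for $T'$ with probability $1/2$.
\end{claim}

\begin{proof}
Let $uv\in N(I)$, and assume $\{u,v\}\ne U_0\cap X$. It suffices to find a set of vertices that contains exactly one of $u,v$, and whose flipping permutes the possible choices of $T'$.

Suppose one end, say $u$, lies in $U_0$. If $u\notin X$, flip $u$. If $u\in X$, flip $u$ and a vertex of $(U_0\cap X)\setminus\{u,v\}$.

Suppose neither end lies in $U_0$. Then one end, say $u$, lies on an edge $uu'\in M$, and $u'\ne v$. Flip $u$ and $u'$. If exactly one of them lies in $X$, also flip a vertex of $U_0\cap X$.
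\end{proof}

So the expected number of edges that have an end in $U$ and are inner for $T'$ is at most $(|N(I)|+1)/2<|I|$. For $T$ there are at least $|I|$ such edges, and the other edges are unaffected. This contradicts the choice of $T$.

\medskip
\noindent{\bf Case 2.} $I=M$.

By Lemma \ref{crit}, every edge of $N(I)$ joins two different edges of $I$. As $H$ is connected, $I$ is a perfect matching and $N(I)=E(H)\setminus I$. Put $p=|I|$, so that $p\ge2$. Since $H$ has even order, $X=V(H)$. The edges of $I$ are inner, so $|T|$ is even and $\varepsilon=0$.

If $p$ is even, form $T'$ by choosing one end of each edge of $I$, uniformly and independently. Then $|T'|$ is even and the expectation of $|F(T')|$ is $|N(I)|/2<p\le|F(T)|$, a contradiction.

Assume $p$ is odd, so that $p\ge3$. At least $p-1$ pairs of edges of $I$ are joined by edges of $N(I)$, and $|N(I)|\le2p-2$. Hence some $e,e'\in I$ are joined by exactly one or two edges. If they are joined by two edges with a common end, we may assume that this end lies on $e$, and we put $e_0=e'$. Otherwise choose $e_0\in I\setminus\{e,e'\}$.

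Take independent uniform signs $s_g\in\{1,-1\}$ for $g\in I$. Give the sign $s_{e_0}$ to both ends of $e_0$. For $g\ne e_0$, give the signs $s_g$ and $-s_g$ to the two ends of $g$, in a fixed order. The set $T'$ of positive vertices has size $p-1$ or $p+1$, which is even. Moreover,
\[
|F(T')|=1+\frac{|N(I)|}2+\frac12\sum_{\{g,g'\}\subseteq I}c_{gg'}s_gs_{g'}
\]
for some integers $c_{gg'}$, and the choice of $e_0$ gives $c_{ee'}\in\{\pm1,\pm2\}$. Thus $|F(T')|$ is not constant, and its expectation is at most $p$. So $|F(T')|<p\le|F(T)|$ for some $T'$, a contradiction.
\end{proof}

\section{Application to balanced weightings}

For a set $O$ of edges, $d_O(v)$ denotes the number of edges of $O$ at $v$. The set of edges with odd weights will be supplied by the following lemma. Parity factors with these bounds are known (see Hasanvand \cite{Has}), and we give a proof for completeness.

The proof uses Fleischner's splitting lemma \cite{Fl}: if $v$ is a vertex of degree at least $4$ in a $2$-edge-connected multigraph, then some two edges at $v$ can be detached from $v$ and attached to a new vertex of degree $2$ so that the multigraph remains $2$-edge-connected.

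\begin{lemma}\label{parity}
Let $H$ be a loopless $2$-edge-connected multigraph with at least two vertices. Let $T\subseteq V(H)$ have even size, and let $z\in V(H)$. There is a set $O\subseteq E(H)$ such that $d_O(v)$ is odd exactly when $v\in T$, and
\[
\max\{d_O(v),\,d(v)-d_O(v)\}\le
\begin{cases}
\lceil d(v)/2\rceil+1&\text{if } v\ne z,\\
\lfloor d(v)/2\rfloor+1&\text{if } v=z.
\end{cases}
\]
\end{lemma}

\begin{proof}
We use induction on $\sum_v\max\{0,d(v)-3\}$. Suppose all degrees are $2$ or $3$. As $H$ is connected, some set $O$ has the required parities. The inequality can fail only if $d(z)=3$ and $d_O(z)\in\{0,3\}$. In that case replace $O$ by its symmetric difference with a cycle through $z$.

Suppose $d(v)\ge4$ for some $v$. Use the splitting lemma to move two edges from $v$ to a new vertex $v'$, and apply the induction hypothesis to $T\,\triangle\,\{v,v'\}$ and $z$. Exactly one of the two edges at $v'$ lies in the resulting set $O$. Identifying $v'$ with $v$ restores the required parity at $v$, and it increases both sides of the inequality at $v$ by $1$.
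\end{proof}

A list is {\em mixed} if it consists of two odd and two even positive integers. An example is $\{1,2,3,4\}$. A weighting with integer weights is {\em balanced at $v$} if the edges at $v$ carry at most $\lceil d(v)/2\rceil+1$ odd weights and at most $\lceil d(v)/2\rceil+1$ even weights. We first treat a $2$-edge-connected graph to which one already weighted edge is attached.

\begin{lemma}\label{piece}
Let $H$ be a $2$-edge-connected graph with at least three vertices and with mixed lists on its edges. Let $z\in V(H)$, let $a$ be an integer, and let $p\in\{0,1\}$. There is a weighting $w$ from the lists with the following properties.
\begin{enumerate}
\item The numbers $s(z)=\sigma_w(z)+a$ and $s(v)=\sigma_w(v)$ for $v\ne z$ form a proper colouring of $H$, and $s(z)\equiv p\pmod2$.
\item The weighting is balanced at every vertex, and each parity occurs on at most $\lfloor d_H(z)/2\rfloor+1$ edges at $z$.
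\end{enumerate}
\end{lemma}

\begin{proof}
If $H$ has even order, let $X=V(H)$ and $\varepsilon\equiv a$. Otherwise let $X=V(H)\setminus\{z\}$ and $\varepsilon\equiv a+p$. Theorem \ref{cut} gives a resolvable set $T$ satisfying (1). As $|X|$ is even, the complement of $T$ also satisfies (1). So we may assume that $z\in T$ if and only if $p=1$. In both cases $|T|\equiv a\pmod2$.

Apply Lemma \ref{parity} to $T$ if $a$ is even, and to $T\,\triangle\,\{z\}$ if $a$ is odd. Keep the two odd weights on each edge of the resulting set $O$, and the two even weights on each other edge. Every choice from these lists satisfies property 2, and makes $s(v)$ odd exactly when $v\in T$. In particular $s(z)\equiv p$, and the ends of each crossing edge have different values of $s$. Since $T$ is resolvable, some choice also separates the ends of all inner edges.
\end{proof}

\begin{theorem}\label{main}
Let $G$ be a nice graph with mixed lists on its edges. Then $G$ has a proper weighting from the lists that is balanced at every vertex. In particular, $G$ has a proper $4$-weighting $w$ with $\mu_w(v)\le\lceil d(v)/2\rceil+1$ for every vertex $v$.
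\end{theorem}

\begin{proof}
We may assume that $G$ is connected and has at least three vertices. If $G$ has no bridge, apply Lemma \ref{piece} with $a=0$.

Assume $G$ has a bridge. The components obtained by deleting all bridges are the nodes of a tree whose edges are the bridges. Let $H_1,\ldots,H_q$ be the leaves of this tree, so that $q\ge2$. Each $H_i$ is a single vertex or a $2$-edge-connected graph with at least three vertices. Let $e_i=y_iz_i$ be the bridge at $H_i$, with $z_i\in V(H_i)$.

Suppose $H_i$ is not a single vertex and $e_i$ has been weighted. By Lemma \ref{piece} with $z=z_i$ and $a=w(e_i)$, we can weight $H_i$ so that its adjacent vertices have different sums in $G$, and so that the sum at $z_i$ has whichever parity we wish. This weighting is balanced in $G$ at all vertices of $H_i$. For $z_i$ this holds because
\[
\lfloor d_{H_i}(z_i)/2\rfloor+2=\lceil d_G(z_i)/2\rceil+1 .
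\]

Let $G_0$ be obtained from $G$ by deleting the vertices of $H_1,\ldots,H_q$. Suppose first that $G_0$ is empty. Then $z_1z_2$ is the only bridge, and we may assume that $H_1$ is not a single vertex. Give the bridge an odd weight, and weight $H_1$ so that the sum at $z_1$ is even. If $H_2$ is not a single vertex, weight it so that the sum at $z_2$ is odd. If $H_2$ is a single vertex, that sum is already odd. The resulting weighting is as required.

Now suppose that $G_0$ is not empty. Then $G_0$ is connected and contains every $y_i$. It has a resolvable set $T$: use Theorem \ref{cut} if $G_0$ has at least three vertices, and otherwise let $T$ be a single vertex.

Form a multigraph $G^*$ from $G$ by identifying all vertices of $H_1,\ldots,H_q$ into one vertex $z^*$ and deleting the loops. Every bridge of $G$ lies on a path between two of the $H_i$, so $G^*$ is $2$-edge-connected. Apply Lemma \ref{parity} to $G^*$, with $z=z^*$ and with whichever of $T$ and $T\cup\{z^*\}$ has even size. Keep the odd weights on the resulting set $O$, and the even weights on the other edges of $G^*$. Every choice from these lists is balanced at the vertices of $G_0$, and gives such a vertex an odd sum exactly when it lies in $T$.

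Choose the weights of $e_1,\ldots,e_q$ arbitrarily from these lists. Since $T$ is resolvable, the weights of $G_0$ can then be chosen so that all adjacent vertices of $G_0$ have different sums in $G$.

It remains to treat the $H_i$. If $H_i$ is a single vertex, then $\sigma_w(z_i)=w(e_i)<\sigma_w(y_i)$, because $d_G(y_i)\ge2$ and the weights are positive. Otherwise weight $H_i$ so that $\sigma_w(z_i)$ and $\sigma_w(y_i)$ have different parities. This completes the weighting.
\end{proof}

\begin{corollary}\label{relaxed}
Conjecture \ref{c1} holds for $\lceil\Delta/2\rceil<t<\Delta$. Indeed, $\chi^t_\Sigma(G)\le4$ for every nice graph $G$ of maximum degree $\Delta$ and every $t>\lceil\Delta/2\rceil$.
\end{corollary}

\begin{corollary}
Conjecture \ref{c2} is true. Moreover, every nice graph has a proper $4$-weighting in which each vertex of degree at least $4$ is incident with two different weights.
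\end{corollary}

\begin{proof}
We have $\lceil d/2\rceil+1\le d-1$ for $d\ge4$. So Theorem \ref{main} gives the second statement, and it gives Conjecture \ref{c2} for $\Delta\ge4$. The case $\Delta=3$ is the theorem on subcubic graphs in \cite{DDPS}.
\end{proof}

To remove the term $+1$, we force two edges of the more frequent parity at a vertex to have different weights. This costs one variable, and the cost is included in the choice of the cut.

\begin{theorem}\label{euler}
If every vertex of $G$ has even degree at least $10$, then $G$ has a proper majority $4$-weighting.
\end{theorem}

\begin{proof}
We may assume that $G$ is connected. Let $T_0$ be the set of vertices $v$ for which $d(v)/2$ is odd. Among the sets $T\subseteq V(G)$ of even size, choose one that minimizes
\[
\Psi(T)=2|F(T)|+|T\,\triangle\,T_0|.
\]
Put $B=T\,\triangle\,T_0$, and let $b(v)$ be $1$ if $v\in B$ and $0$ otherwise. Let $f(v)$ and $c(v)$ be the numbers of inner and crossing edges at $v$. Define the integer
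\[
\beta(v)=d(v)/2-f(v)-b(v),
\]
and let $K=\{v:\beta(v)<0\}$.

Flipping $v$ alone changes $\Psi$ by
\[
g(v)=2(c(v)-f(v))+1-2b(v)=4\beta(v)+1+2b(v).
\]
Flipping two vertices preserves the parity of $|T|$. Hence, for distinct $u$ and $v$,
\[
g(u)+g(v)\ge
\begin{cases}
-4&\text{if $uv$ is an inner edge},\\
4&\text{if $uv$ is a crossing edge},\\
0&\text{if $u$ and $v$ are not adjacent}.
\end{cases}\eqno(2)
\]
As $g\le-1$ on $K$, we obtain the following facts from (2).
\begin{enumerate}
\item[(i)] If $v\in K$ and $uv$ is crossing, then $g(u)\ge5$, so $\beta(u)\ge1$.
\item[(ii)] If $|K|\ge2$, then any two vertices of $K$ are joined by an inner edge, $\beta=-1$ on $K$, and at most one vertex of $K$ lies outside $B$.
\item[(iii)] If $\beta(v)=-j$ and $u\ne v$, then $g(u)\ge4j-7$, so $\beta(u)\ge j-2$.
\end{enumerate}

\begin{claim}\label{transfer}
There is a set $A$ of crossing edges, each with one end in $K$, such that $d_A(v)\le2$ for all $v$ and one of the following holds.
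\begin{enumerate}
\item[(a)] $\beta(v)+d_A(v)/2\ge0$ for all $v\in K$, except possibly for one vertex, where this number is $-1$.
\item[(b)] $K=\{v\}$, $\beta(v)\le-3$ and $A=\emptyset$.
\end{enumerate}
\end{claim}

\begin{proof}
Suppose $|K|\le1$. If $K=\{v\}$ and $\beta(v)=-2$, then $c(v)=d(v)/2+\beta(v)+b(v)\ge3$, and we take two crossing edges at $v$. Otherwise take $A=\emptyset$.

Suppose $k=|K|\ge2$. By (ii), there is a set $K'\subseteq K\cap B$ of size $k-1$. Each $v\in K'$ has $c(v)=f(v)=d(v)/2\ge\max\{5,k-1\}$. We seek two crossing edges at each vertex of $K'$, with at most two chosen edges at each vertex outside $K$. For $S\subseteq K'$, let $c(u,S)$ count the crossing edges from $u$ to $S$. By the max-flow min-cut theorem, it suffices that
\[
\sum_{u\notin K}\min\{2,c(u,S)\}\ge2|S|\quad\text{for all } S\subseteq K'.
\]
This is clear if $|S|\le1$. If $v,v'\in S$ are distinct, the left side is at least $c(v)+c(v')\ge2(k-1)\ge2|S|$.
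\end{proof}

Take an Euler tour of $G$, and mark one visit to each vertex of $B$. Since $|E(G)|\equiv|T_0|\equiv|B|\pmod2$, the number of unmarked visits is even. So we can divide the edges into {\em odd} and {\em even} ones so that the type changes along the tour exactly at the unmarked visits. A vertex $v\notin B$ has $d(v)/2$ edges of each type. A vertex $v\in B$ has $d(v)/2+1$ edges of one type, called its {\em major} edges, and $d(v)/2-1$ of the other. Thus the number of odd edges at $v$ is odd exactly when $v\in T$.

Each $v\in B$ has at least four major edges outside $A$, and each edge has two ends. By Hall's theorem, we can assign to each $v\in B$ a pair of its major edges outside $A$ so that these pairs are disjoint.

Let $w_0(e)$ be $1$ for odd edges and $2$ for even edges. We introduce variables with values in $\{0,1\}$ as follows.
\begin{itemize}
\item Each unpaired edge $e$ has a variable $x$, and $w(e)=w_0(e)+2x$. The {\em ends} of $x$ are the ends of $e$.
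\item The pair $vu,vu'$ assigned to $v$ has a single variable $x$, and $w(vu)=w_0(vu)+2x$, $w(vu')=w_0(vu')+2-2x$. The {\em ends} of $x$ are $u$ and $u'$.
\end{itemize}
The two edges of a pair always have different weights. So every choice of the variables gives a majority $4$-weighting. It also separates the ends of the crossing edges by parity.

It remains to make $\sigma_w(u)-\sigma_w(v)$ nonzero for all $uv\in F(T)$. By Lemma \ref{crit}(a), it suffices to show that $|N(I)|\ge2|I|-1$ for every nonempty $I\subseteq F(T)$.

The variables in $\sigma_w(v)$ are those with an end at $v$, and there are $d(v)-2b(v)$ of them. The variable of a pair has opposite signs at its two ends, so it does not cancel from a difference of two sums. Define $U$ and $M$ from $I$ as in the proof of Theorem \ref{cut}. Then $N(I)$ contains every variable with an end in $U$, except the variables of the unpaired edges of $M$.

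Let each variable give $1/2$ to each of its ends, except that the variable of an edge of $A$ gives $1$ to its end in $K$. A vertex $v$ receives
\[
h(v)=d(v)/2-b(v)\pm d_A(v)/2,
\]
with the sign $+$ for $v\in K$ and the sign $-$ otherwise. Put $\gamma(v)=h(v)-d_M(v)/2-d_I(v)$. Then
\[
|N(I)|-2|I|\ge\sum_{v\in U}\gamma(v).\eqno(3)
\]
If $d_I(v)=1$, then $\gamma(v)>0$, because $h(v)\ge3$. If $d_M(v)=0$, then
\[
\gamma(v)\ge h(v)-f(v)=\beta(v)\pm d_A(v)/2.\eqno(4)
\]
Every $v\in U$ satisfies at least one of these two hypotheses. By (i), the right side of (4) is nonnegative for $v\notin K$. So in case (a) of Claim \ref{transfer}, the sum in (3) is at least $-1$.

In case (b), let $K=\{v\}$ and $\beta(v)=-j$, with $j\ge3$. If $d_I(v)\le1$, all terms of the sum in (3) are nonnegative. Otherwise $v$ has two neighbours $u$ with $uv\in I$. They satisfy $d_M(u)=0$, so $\gamma(u)\ge j-2$ by (4) and (iii). The sum is then at least $-j+2(j-2)\ge-1$. This completes the proof.
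\end{proof}

\begin{corollary}
Conjectures \ref{c3} and \ref{c4} hold for Eulerian graphs of minimum degree at least $10$. For these graphs, Conjecture \ref{c1} holds in the whole range $\Delta/2\le t<\Delta$.
\end{corollary}

\end{document}
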